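\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\sX}{\mathscr X}
\newcommand{\sC}{\mathscr C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Lor}{\mathrm{Lor}}
\newcommand{\Vol}{\mathrm{Vol}_{\Bbbk}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[Polynomials with degree bounds and Euclidean balls]{Stable, Lorentzian and volume polynomials with degree bounds form Euclidean balls}
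\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a Lie algebra criterion for the base of a cone to be a closed Euclidean ball. It implies that the normalized spaces of stable, Lorentzian and volume polynomials on $K\times\R^n_{>0}$ are closed balls, for every open convex cone $K$ and all bounds on the degrees in the last $n$ variables. The three ball theorems of Dong and Shi are special cases, and their matrix criterion is a special case of ours. New cases include stable polynomials with arbitrary degree bounds, strongly Rayleigh measures, and volume polynomials of projective varieties. For homogeneous multiaffine stable polynomials we also determine the interior, and we construct a homeomorphism onto a ball that is semialgebraic and commutes with permutations of the variables.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

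Let $r,n\ge0$ be integers with $r+n\ge1$, and write $y=(y_1,\dots,y_r)$ and $x=(x_1,\dots,x_n)$. For $d\ge1$ and $\kappa\in\mathbb Z^n_{>0}$, let
\[
V_{r,\kappa,d}=\{f\in\R[y,x]: f\text{ is homogeneous of degree }d,\ \deg_{x_i}f\le\kappa_i\text{ for all }i\}.
\]
We always assume that this space is nonzero, that is, $r\ge1$ or $d\le\sum_i\kappa_i$. We write $\partial_i=\partial/\partial x_i$, $D_u$ for the derivative in the direction $u$, $\one=(1,\dots,1)$, and $\overline B^m$ for the closed unit ball of $\R^m$.

Let $\Gamma$ be an open convex cone and $f$ a real homogeneous polynomial of degree $d$. Then $f$ is \emph{$\Gamma$-stable} if $f(a+\mathrm ib)\ne0$ for all real $a$ and all $b\in\Gamma$. It is \emph{$\Gamma$-Lorentzian} \cite{BL} if, for all $u_1,\dots,u_d\in\Gamma$, we have $D_{u_1}\cdots D_{u_d}f>0$ and, when $d\ge2$, the Hessian of $D_{u_3}\cdots D_{u_d}f$ has exactly one positive eigenvalue.

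We consider three classes of homogeneous polynomials with nonnegative coefficients, each containing $0$. The class $\St$ consists of those that are stable for the positive orthant. The class $\Lor$ consists of the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}. For an algebraically closed field $\Bbbk$, the class $\Vol$ of \emph{volume polynomials} \cite{GHMSW,Huh} consists of the limits of polynomials $\lambda\,(x_1H_1+\dots+x_nH_n)^d$, where $\lambda\in\mathbb Q_{\ge0}$ and the $H_i$ are semiample divisors on a $d$-dimensional projective variety over $\Bbbk$.

Fix an open convex cone $K\subseteq\R^r$, put $\Gamma=K\times\R^n_{>0}$, and fix $w\in\Gamma$. If $\cF$ is one of the three classes, let $\cF(\Gamma)$ be the set of polynomials $f(y,x)$ such that
\begin{equation}\label{eq:pullback}
f(s_1u_1+\dots+s_qu_q,\,x)\in\cF\qquad\text{for all }q\ge1\text{ and }u_1,\dots,u_q\in K,
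\end{equation}
as a polynomial in $(s,x)$. For $r=0$ this means $f\in\cF$. Define
\[
\mathcal X(\cF;K,\kappa,d)=\{f\in V_{r,\kappa,d}\cap\cF(\Gamma):f(w)=1\}.
\]
For $\cF=\St$ and $\cF=\Lor$ these are exactly the normalized $\Gamma$-stable and $\Gamma$-Lorentzian polynomials in $V_{r,\kappa,d}$ (Lemma~\ref{lem:identify}). All polynomials in $\cF(\Gamma)$ are constant along $\overline K\cap(-\overline K)$ by \cite[Proposition~2.7]{BL}. After dividing by this subspace, as in \cite[Corollary~3.8]{DS}, we may and do assume that $\overline K$ contains no line.

Using the contractive flows of Galashin, Karp and Lam \cite{GKL}, Br\"and\'en \cite{Br21} showed that $\mathcal X(\cF;K,\kappa,d)$ is a closed ball when $r=0$ and $\cF=\Lor$, and when $r=0$, $\cF=\St$ and there are no degree bounds. Dong and Shi \cite[Theorems~1.1--1.3]{DS} recently added three cases. The first two are $n=0$ with $\cF=\Lor$, which was a question of Br\"and\'en and Leake, and $n=0$ with $\cF=\St$. The third is $r=0$, $\kappa=\one$, $\cF=\St$, which was a conjecture of Br\"and\'en. Our main result removes all these restrictions.

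\begin{theorem}\label{thm:main}
Let $\cF$ be $\St$, $\Lor$ or $\Vol$. For all $K$, $\kappa$ and $d$, the space $\mathcal X(\cF;K,\kappa,d)$ is a closed ball of dimension $m=\dim V_{r,\kappa,d}-1$. More precisely, some homeomorphism from $\{f\in V_{r,\kappa,d}:f(w)=1\}$ onto $\R^m$ carries it onto $\overline B^m$.
\end{theorem}

Degree bounds cannot be replaced by arbitrary conditions on the support. Baker, Huh, Kummer and Lorscheid \cite{BHKL} found matroids for which the closure of the Lorentzian stratum, or of the stable stratum, is not a ball.

A probability measure on the subsets of $[n]=\{1,\dots,n\}$ is \emph{strongly Rayleigh} \cite{BBL} if its generating polynomial has no zero with all coordinates in the open upper half-plane.

\begin{corollary}\label{cor:main}
Let $n\ge1$.
\begin{enumerate}
\item The strongly Rayleigh measures on the subsets of $[n]$ form a closed ball of dimension $2^n-1$.
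\item The volume polynomials $f$ over $\Bbbk$ of degree $d$ in $n$ variables with $f(\one)=1$ form a closed ball of dimension $\binom{n+d-1}{d}-1$.
\end{enumerate}
\end{corollary}

When $r=0$ the proof uses very little about the class. Put
\begin{equation}\label{eq:operators}
N_i=x_i\partial_i,\qquad R_i=x_i(\kappa_i-N_i),\qquad E_{ij}=R_i\partial_j\quad(i\ne j).
\end{equation}
A \emph{closed cone} is a closed set invariant under nonnegative scalars. It need not be convex.

\begin{theorem}\label{thm:invariant}
Let $\sX\subseteq V_{0,\kappa,d}$ be a nonzero closed cone of polynomials with nonnegative coefficients. Suppose that $e^{tE_{ij}}$ and $e^{-tN_i^2}$ map $\sX$ into itself for all $t\ge0$ and all indices. Then, for every $w\in\R^n_{>0}$, the conclusion of Theorem~\ref{thm:main} holds for $\{f\in\sX:f(w)=1\}$.
\end{theorem}

For the space in Br\"and\'en's conjecture,
\[
\mathcal M_{n,d}=\{f\in V_{0,\one,d}\cap\St:f(\one)=1\},
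\]
we also strengthen the conclusion. Let $\tau_{ij}$ interchange $x_i$ and $x_j$, so that $L=\sum_{i<j}(\tau_{ij}-\Id)$ generates the symmetric exclusion process used in \cite{Br21}. With $x^I=\prod_{k\in I}x_k$, put
\[
\Delta_{ij}f=\partial_if\,\partial_jf-f\,\partial_i\partial_jf,\qquad
\sigma_{ij}=\sum_{I\subseteq[n]\setminus\{i,j\},\ |I|=d-1}(x^I)^2 .
\]

\begin{theorem}\label{thm:ma}
Let $1\le d\le n-1$, and take interiors in $\{f\in V_{0,\one,d}:f(\one)=1\}$.
\begin{enumerate}
\item A point $f$ of this affine space lies in $\intt\mathcal M_{n,d}$ if and only if there is $\varepsilon>0$ such that $\Delta_{ij}f\ge\varepsilon\sigma_{ij}$ on $\R^n$ for all $i\ne j$.
\item We have $e^{tL}\mathcal M_{n,d}\subseteq\intt\mathcal M_{n,d}$ for all $t>0$.
\item There is a semialgebraic $S_n$-equivariant homeomorphism from $\mathcal M_{n,d}$ onto the closed unit ball of $\{g\in V_{0,\one,d}:g(\one)=0\}$, for the Euclidean norm on coefficients.
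\end{enumerate}
In particular, the polynomials in $\mathcal M_{n,d}$ fixed by any given subgroup of $S_n$ form a closed ball.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:invariant} are consequences of the next criterion.

\begin{theorem}\label{thm:criterion}
Let $V$ be a real vector space of dimension $m+1$, let $\sX\subseteq\sC$ be nonzero closed cones in $V$, and let $\eta_0$ be a linear functional that is positive on $\sC\setminus\{0\}$. Let $B_0,\dots,B_s$ be linear operators on $V$, and let $\fg$ be the Lie algebra they generate. Assume the following.
\begin{enumerate}
\item For all $t>0$, we have $e^{tB_0}\sX\subseteq\sX$ and $e^{tB_0}(\sC\setminus\{0\})\subseteq\intt\sC$.
\item For each $f\in\sX\cap\intt\sC$ and each $i$, we have $e^{tB_i}f\in\sX$ for all sufficiently small $t>0$.
\item For each $f\in\partial\sX\cap\intt\sC$, there are arbitrarily small $Z\in\fg$ with $e^Zf\notin\partial\sX$.
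\end{enumerate}
Then some homeomorphism from $\{\eta_0=1\}$ onto $\R^m$ carries $\sX\cap\{\eta_0=1\}$ onto $\overline B^m$.
\end{theorem}

The boundary of a closed set has empty interior, so (iii) is automatic when $\fg\supseteq\mathfrak{sl}(V)$. We therefore never have to exhibit an interior point of $\sX$. This is what gives access to volume polynomials, for which no complete set of defining inequalities is known.

Theorem~\ref{thm:criterion} contains \cite[Theorem~1.4]{DS}. In the notation used there, take the cones over $\{1\}\times X$ and $\{1\}\times C$, with $B_0(a,\mathbf u)=(0,-D\mathbf u)$ and $B_1(a,\mathbf u)=(0,-D\mathbf u+B\mathbf u+a\mathbf c)$. Their first hypothesis, together with their second for constants $\lambda\to0$, gives (i). Their second hypothesis for $\lambda\equiv1$ gives (ii) and (iii).

We take two ideas from \cite{DS}: perturbing a linear contraction by a field cut off at the boundary of a larger set, and finding interior points with an endpoint map. Dong and Shi make the endpoint map regular by a spectral construction specific to multiaffine polynomials. We use instead controls with dense sets of corners, which are regular for every choice of the $B_i$. They are an explicit substitute for the generic nonsingular controls of Sontag \cite{Sontag} and Coron \cite{Coron}. The resulting flow may have its fixed point on the boundary, and we treat that case with the Schoenflies theorem.

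Section~\ref{sec:criterion} contains the proof of Theorem~\ref{thm:criterion}. In Section~\ref{sec:cones} we deduce Theorems~\ref{thm:main} and~\ref{thm:invariant} and Corollary~\ref{cor:main}. Section~\ref{sec:ma} gives a direct proof of Theorem~\ref{thm:ma}, independent of the criterion. One Lie algebra computation is left to Appendix~\ref{app:lie}.

\section{A Lie algebra criterion for closed balls}\label{sec:criterion}

We keep the hypotheses of Theorem~\ref{thm:criterion} and assume $m\ge1$, since the case $m=0$ is trivial. We need two classical results.

\begin{theorem}[Perron--Frobenius; {\cite[Chapter~1, Section~3]{BP}}]\label{thm:PF}
Let $Q$ be a closed convex cone with nonempty interior that contains no line. Let $T$ be a linear map with $T(Q\setminus\{0\})\subseteq\intt Q$. Then the spectral radius of $T$ is a simple eigenvalue and exceeds the modulus of every other eigenvalue. It has a left eigenvector that is positive on $Q\setminus\{0\}$.
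\end{theorem}

\begin{theorem}[Brown \cite{Brown60,Brown62}]\label{thm:brown}
A locally flat topological $(k-1)$-sphere in $S^k$, or in $\R^k$, is carried onto a round sphere by a homeomorphism of the ambient space.
\end{theorem}

By (i), Theorem~\ref{thm:PF} applies to $e^{B_0}$ and the convex hull of $\sC$. We obtain $\lambda_0\in\R$, a functional $\eta$ positive on $\sC\setminus\{0\}$, and a vector $p_0$ with
\[
\eta B_0=\lambda_0\eta,\qquad B_0p_0=\lambda_0p_0,\qquad\eta(p_0)=1.
\]
All eigenvalues of $A=(B_0-\lambda_0\Id)|_{\ker\eta}$ have negative real part. By Lyapunov's theorem there are an inner product on $\ker\eta$ and $\gamma>0$ such that $\langle Az,z\rangle\le-2\gamma\|z\|^2$. We identify the hyperplane $\{\eta=1\}$ with $\R^m$, using this inner product and the origin $p_0$. Put
\[
X=\sX\cap\{\eta=1\},\qquad C=\sC\cap\{\eta=1\},\qquad\Omega=\intt C .
\]
The sets $X$ and $C$ are nonempty and compact. The operator $B_i$ induces the polynomial vector field $b_i(f)=B_if-\eta(B_if)f$ on the hyperplane, and $b_0(z)=Az$ in our coordinates. By (i),
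\begin{equation}\label{eq:drift}
e^{tA}X\subseteq X,\qquad e^{tA}C\subseteq\Omega\qquad(t>0).
\end{equation}
Letting $t\to\infty$ gives $0\in X$, and then $0=e^A0\in\Omega$.

A \emph{control} is a continuous map $u=(u_0,\dots,u_s):[t_0,t_1]\to(0,\infty)^{s+1}$, where $t_0<t_1$. A \emph{trajectory} of $u$ is a solution of $z'=\sum_iu_i(t)b_i(z)$. Let $G$ be the connected Lie subgroup of $GL(V)$ with Lie algebra $\fg$, with its Lie group topology. Define $g_u:[t_0,t_1]\to G$ by
\[
g_u'=\Bigl(\sum_iu_iB_i\Bigr)g_u,\qquad g_u(t_0)=\Id .
\]
Along a trajectory, the vector $z(t)\in V$ is a positive multiple of $g_u(t)z(t_0)$.

\begin{lemma}\label{lem:invariance}
Let $z:[t_0,t_1]\to\Omega$ be a trajectory. If $z(t_0)\in X$, then $z(t_1)\in X$. If $z(t_0)\in\intt X$, then $z(t_1)\in\intt X$.
\end{lemma}

\begin{proof}
Suppose that $z(t_*)\in X$. For $t$ near $t_*$, any point $\xi\in X$ nearest to $z(t)$ lies in $\Omega$. By (ii), the integral curve of $b_i$ from $\xi$ initially stays in $X$, so $\langle z(t)-\xi,b_i(\xi)\rangle\le0$. The upper right derivative of $\delta(t)=\operatorname{dist}(z(t),X)^2$ is therefore at most
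\[
2\sum_iu_i(t)\langle z(t)-\xi,\,b_i(z(t))-b_i(\xi)\rangle\le M\delta(t)
\]
for a constant $M$. By Gr\"onwall's inequality, $\delta$ vanishes just to the right of $t_*$. As $X$ is closed, the first assertion follows. Trajectories starting near $z(t_0)$ stay in $\Omega$, and the map from initial to final values is open. This gives the second assertion.
\end{proof}

Call a control \emph{rough} if, for each $i\ge1$, there is a dense set of times at which $u_i$ is not differentiable while every $u_j$ with $j\ne i$ is differentiable.

\begin{lemma}\label{lem:rough}
Let $u$ be a rough control on $[t_0,t_1]$, and let $\varepsilon>0$. The elements $g_{\tilde u}(t_1)$, where $\tilde u$ runs over the controls with $\|\tilde u-u\|_\infty<\varepsilon$, cover a neighborhood of $g_u(t_1)$ in $G$.
\end{lemma}

\begin{proof}
Write $g=g_u$. The derivative of $\tilde u\mapsto g(t_1)^{-1}g_{\tilde u}(t_1)$ at $u$, in a continuous direction $(\psi_0,\dots,\psi_s)$, is
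\[
\int_{t_0}^{t_1}\sum_i\psi_i(t)\,g(t)^{-1}B_ig(t)\,dt\in\fg .
\]
It is enough to show that these elements span $\fg$. The inverse function theorem then applies to a finite-dimensional family of controls.

Let $\lambda\in\fg^*$ annihilate all of them, and put $h_Z(t)=\lambda(g(t)^{-1}Zg(t))$ for $Z\in\fg$. Then $h_{B_i}\equiv0$ for all $i$. Every $h_Z$ is continuously differentiable, and $h_Z'=\sum_ju_jh_{[Z,B_j]}$. Suppose that $h_Z\equiv0$, so that
\begin{equation}\label{eq:relation}
\sum_{j=0}^su_j\,h_{[Z,B_j]}\equiv0 .
\end{equation}
Fix $i\ge1$ and a time $t$ at which $u_i$ is the only nondifferentiable component of $u$. If $h_{[Z,B_i]}(t)\ne0$, then solving \eqref{eq:relation} for $u_i$ near $t$ shows that $u_i$ is differentiable at $t$, which is false. So $h_{[Z,B_i]}$ vanishes on a dense set, and hence everywhere. Since $u_0>0$, equation \eqref{eq:relation} now gives $h_{[Z,B_0]}\equiv0$ as well.

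Thus the subspace $\{Z:h_Z\equiv0\}$ contains the generators and is closed under brackets with them. It equals $\fg$, and evaluation at $t_0$ gives $\lambda=0$.
\end{proof}

\begin{proposition}\label{prop:strict}
If $z:[t_0,t_1]\to\Omega$ is a trajectory of a rough control and $z(t_0)\in X$, then $z(t_1)\in\intt X$.
\end{proposition}

\begin{proof}
Suppose not, and fix $t_*\in(t_0,t_1)$. By Lemma~\ref{lem:invariance}, the point $f=z(t_*)$ lies in $\partial X$. Let $g_1,g_2\in G$ be the endpoints given by the restrictions of the control to $[t_0,t_*]$ and $[t_*,t_1]$. Both restrictions are rough.

For small $Z\in\fg$ put $f_Z=e^Zf/\eta(e^Zf)$. By Lemma~\ref{lem:rough}, $e^Zg_1$ and $g_2e^{-Z}$ are the endpoints of controls uniformly close to the two restrictions. The first control has a trajectory from $z(t_0)$ to $f_Z$, and the second has a trajectory from $f_Z$ to $z(t_1)$. By continuous dependence on the control, both lie in $\Omega$ when $Z$ is small. Lemma~\ref{lem:invariance} gives $f_Z\in X$ and $f_Z\notin\intt X$. Hence $e^Zf\in\partial\sX$ for all small $Z\in\fg$, contrary to (iii).
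\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Step 1: a family of vector fields.}
Choose a smooth function $\chi\ge0$ on $\R^m$ that is positive exactly on $\Omega$. Choose pairwise disjoint countable dense subsets $Q_i=\{q_{i1},q_{i2},\dots\}$ of $(0,\infty)$ for $1\le i\le s$, and put
\[
\phi_i(\rho)=\sum_{k\ge1}2^{-k}\min(\rho,q_{ik})\qquad(\rho\ge0).
\]
The function $\phi_i$ is $1$-Lipschitz, vanishes at $0$, and is positive elsewhere. On $(0,\infty)$ it fails to be differentiable exactly on $Q_i$.

For $c\in[0,1]^s$ and $p\in C$, the fields
\[
P_{c,p}(z)=\chi(z)\sum_{i=1}^s\bigl(c_i+\phi_i(\|z-p\|)\bigr)b_i(z)
\]
are supported in $C$ and have a common Lipschitz constant. Fix $\varepsilon>0$ so that all the fields $\varepsilon P_{c,p}$ are $\gamma$-Lipschitz.

Now fix $c$. By Brouwer's theorem, the bounded continuous map $z\mapsto-\varepsilon\chi(z)A^{-1}\sum_{i\ge1}c_ib_i(z)$ has a fixed point $p$. If $\chi(p)=0$, then $p=0\in\Omega$, which is absurd. So $p\in\Omega$. The Lipschitz field $b(z)=Az+\varepsilon P_{c,p}(z)$ vanishes at $p$, and therefore
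\begin{equation}\label{eq:contract}
\langle b(z),z-p\rangle\le-\gamma\|z-p\|^2 .
\end{equation}
Let $(\Phi_t)_{t\in\R}$ be its flow.

\emph{Step 2: the flow points inward.} We claim that
\begin{equation}\label{eq:inward}
\Phi_t(X\setminus\{p\})\subseteq\intt X\qquad(t>0).
\end{equation}
We first argue as in \cite[Lemma~2.2]{DS}. If $z\notin\Omega$, then $e^{-tA}z\notin C$ for all $t>0$, by \eqref{eq:drift}. Since $b=b_0$ outside $\Omega$, we get $\Phi_{-t}z=e^{-tA}z\notin C$. It follows that $\Phi_tC\subseteq\Omega$ for $t>0$.

Let $z\in X\cap\Omega$ with $z\ne p$. Then $z(t)=\Phi_tz$ is a trajectory in $\Omega$ of the control
\[
u_0=1,\qquad u_i(t)=\varepsilon\chi(z(t))\bigl(c_i+\phi_i(\rho(t))\bigr),\qquad\rho(t)=\|z(t)-p\| .
\]
The functions $\chi(z(t))$ and $\rho(t)$ are positive and continuously differentiable, and $\rho'<0$ by \eqref{eq:contract}. So $u_i$ is nondifferentiable at $t>0$ exactly when $\rho(t)\in Q_i$. The control is rough, and Proposition~\ref{prop:strict} gives $\Phi_tz\in\intt X$.

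Finally, a point $z\in X\setminus\Omega$ is the limit of the points $e^{\tau A}z\in X\cap\Omega$ as $\tau\to0^+$, and these differ from $p$ for small $\tau$. Hence $\Phi_{t/2}z\in(X\cap\Omega)\setminus\{p\}$, and the previous case applies to this point. This proves \eqref{eq:inward}.

\emph{Step 3: the boundary away from $p$.}
Let $S$ be the unit sphere about $p$. By \eqref{eq:contract}, the map $(\sigma,t)\mapsto\Phi_t\sigma$ is a homeomorphism from $S\times\R$ onto $\R^m\setminus\{p\}$. Let $U$ be the set of $\sigma\in S$ whose orbit meets $X$. As $X$ is compact, such an orbit meets $X$ at a first time $\tau(\sigma)$. It lies in the open set $\R^m\setminus X$ before that time, and in the open set $\intt X$ afterwards. Hence $U$ is open and $\tau$ is continuous.

So $(\sigma,t)\mapsto\Phi_{\tau(\sigma)+t}\sigma$ is an open embedding of $U\times\R$. It identifies $U\times[0,\infty)$ with $X\setminus\{p\}$, and $U\times\{0\}$ with $\partial X\setminus\{p\}$. In particular, near each boundary point other than $p$, the pair $(\R^m,X)$ is locally homeomorphic to the pair formed by $\R^m$ and a closed half-space.

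\emph{Step 4: the boundary is locally flat.}
For $c=0$ we have $p=0$, so Step~3 covers $\partial X\setminus\{0\}$. Suppose that $0\in\partial X$. If all the $b_i$ vanished at $0$, then $\fg$ would preserve the line $\R p_0$, contrary to (iii). So $b_j(0)\ne0$ for some $j\ge1$. When $c$ is the $j$th unit vector we have $p\ne0$, and Step~3 covers the point $0$ too. Thus $\intt X\ne\varnothing$, and $\partial X$ is a compact locally flat $(m-1)$-manifold without boundary.

\emph{Step 5: the boundary is a sphere.}
If $m=1$, then $X$ is an interval by \eqref{eq:drift}, and $\partial X$ consists of two points. Let $m\ge2$ and take $c=0$. If $0\in\intt X$, then $U=S$ and $\partial X$ is a sphere.

Otherwise, identify $\partial X\setminus\{0\}$ with the open set $U\subseteq S$. Choose a closed round disc $D$ about $0$ in a chart of $\partial X$. Then $\partial D$ is a locally flat $(m-2)$-sphere in $S$. The set $W=\partial X\setminus D$ is open in $S$. It is closed in $S\setminus\partial D$, because $W\cup\partial D$ is compact. It is nonempty and omits the nonempty set $D\setminus(\partial D\cup\{0\})$. So $W$ is one of the two components of $S\setminus\partial D$. By Theorem~\ref{thm:brown}, $W\cup\partial D$ is a closed ball with boundary $\partial D$. Hence $\partial X$ is a union of two balls along their boundaries, and is a sphere.

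Radial projection is a homeomorphism from a neighborhood of $X$ in $\{\eta=1\}$ onto a neighborhood of $X_0=\sX\cap\{\eta_0=1\}$ in $\{\eta_0=1\}$. So $\partial X_0$ is a locally flat sphere, and by Theorem~\ref{thm:brown} a homeomorphism $\{\eta_0=1\}\to\R^m$ carries it onto the unit sphere. The only compact set with nonempty interior whose boundary is the unit sphere is $\overline B^m$.
\end{proof}

\section{Stable, Lorentzian and volume polynomials on cones}\label{sec:cones}

Throughout this section $\cF$ is one of $\St$, $\Lor$ and $\Vol$. We often use the following consequence of the Lie--Trotter formula. If $e^{tB}$ and $e^{tB'}$ preserve a closed set for all $t\ge0$, then so does $e^{t(B+B')}$.

\subsection{Preliminaries and preserving operators}

The \emph{polarization} $\Pi$ with respect to $\kappa$ replaces $x_i^k$ by $e_k(x_{i1},\dots,x_{i\kappa_i})/\binom{\kappa_i}{k}$, where $e_k$ is the elementary symmetric polynomial. The substitution $x_{ia}\mapsto x_i$ undoes it. The \emph{multiaffine part} of a polynomial is the sum of its squarefree terms.

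\begin{proposition}[{\cite{COSW,BB,BH,GHMSW}}]\label{prop:closure}
In each degree and number of variables, $\cF$ is a closed cone containing the monomials. The class $\cF$ is preserved by substituting linear forms with nonnegative coefficients for the variables, by polarization, and by taking the multiaffine part.
\end{proposition}

For $\St$, see \cite[Section~4]{COSW} and \cite{BB}. For $\Lor$, see \cite[Theorem~2.10, Proposition~3.1 and Corollary~3.5]{BH}. For $\Vol$, substitutions are immediate from the definition, while polarization and upper truncation are treated in \cite{GHMSW}.

\begin{lemma}\label{lem:identify}
Let $f\in V_{r,\kappa,d}$ with $f(w)>0$. Then $f\in\St(\Gamma)$ if and only if $f$ is $\Gamma$-stable, and $f\in\Lor(\Gamma)$ if and only if $f$ is $\Gamma$-Lorentzian.
\end{lemma}

\begin{proof}
Each map $(s,x)\mapsto(\sum_js_ju_j,x)$ in \eqref{eq:pullback} sends the open orthant into $\Gamma$. Every finite subset of $\Gamma$ lies in the image of the open orthant under a surjective map of this form. Hence $f$ is $\Gamma$-stable, or $\Gamma$-Lorentzian, exactly when all its pullbacks have the same property for the orthant. For the orthant, the Lorentzian condition defines $\Lor\setminus\{0\}$ by \cite[Proposition~8.2]{BL}. The nonzero coefficients of a homogeneous real stable polynomial have a common sign \cite[Theorem~6.1]{COSW}. For our pullbacks this sign is positive, because a $\Gamma$-stable $f$ has no zero on $\Gamma$ and $f(w)>0$.
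\end{proof}

For $\cF=\St$ the next lemma is known. See \cite[Proposition~4.5]{Purbhoo} and \cite[Lemma~4.3]{DS} for the multiaffine case, and \cite{Wei} for a classification of all generators.

\begin{lemma}\label{lem:preservers}
For $t\ge0$, the operators $e^{tE_{ij}}$ and $e^{-tN_i^2}$ preserve $V_{0,\kappa,d}\cap\cF$.
\end{lemma}

\begin{proof}
If $\kappa=\one$, then $E_{ij}^2=0$, and $e^{tE_{ij}}f=f+tE_{ij}f$ is the multiaffine part of the polynomial obtained from $f$ by $x_j\mapsto x_j+tx_i$. So it lies in $\cF$. For general $\kappa$, a check on monomials gives
\[
\Pi\,\partial_j=\Bigl(\sum_b\partial_{jb}\Bigr)\Pi,\qquad
\Pi R_i=\Bigl(\sum_ax_{ia}(1-x_{ia}\partial_{ia})\Bigr)\Pi .
\]
Thus $\Pi$ intertwines $E_{ij}$ with a sum of operators of the multiaffine type, and the Lie--Trotter formula applies.

For the second operator, polarize $f$ and substitute $(z_1+\dots+z_M)/M$ for each of $x_{i1},\dots,x_{i\kappa_i}$. Take the multiaffine part. Then replace each $z_l$ by $x_i$ and each $x_{jb}$ by $x_j$. This operation preserves $\cF$, and it multiplies $x^\alpha$ by $\prod_{0\le l<\alpha_i}(1-l/M)$. Its $\lfloor2tM\rfloor$th power tends to $e^{-tN_i(N_i-1)}$ as $M\to\infty$. It remains to compose with $e^{-tN_i}$, which is the substitution $x_i\mapsto e^{-t}x_i$.
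\end{proof}

\subsection{The orthant}

The following lemma is proved in Appendix~\ref{app:lie}.

\begin{lemma}\label{lem:lie}
The Lie algebra generated by the operators $E_{ij}$ and $N_i^2$ on $V_{0,\kappa,d}$ contains $\mathfrak{sl}(V_{0,\kappa,d})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Let $\sC$ be the cone of polynomials in $V_{0,\kappa,d}$ with nonnegative coefficients, and let $\eta_0(f)=f(w)$. We have
\begin{equation}\label{eq:Eij}
E_{ij}x^\alpha=(\kappa_i-\alpha_i)\,\alpha_j\,x^\alpha x_i/x_j .
\end{equation}
The factor is positive exactly when $x^\alpha x_i/x_j$ is a monomial of $V_{0,\kappa,d}$. These moves connect any two monomials $x^\alpha,x^\beta$ of that space: repeatedly choose $i,j$ with $\alpha_i<\beta_i$ and $\alpha_j>\beta_j$. So for $B_0=\sum_{i\ne j}E_{ij}$ and $t>0$, all entries of $e^{tB_0}$ are positive. Together with the Lie--Trotter formula, this gives condition (i) of Theorem~\ref{thm:criterion}. Let $B_1,\dots,B_s$ be the operators $E_{ij}$ and $-N_i^2$. Then (ii) holds by assumption, and (iii) holds by Lemma~\ref{lem:lie}.
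\end{proof}

Together with Lemma~\ref{lem:preservers}, this proves Theorem~\ref{thm:main} for $r=0$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A polynomial with nonnegative coefficients is stable if and only if its homogenization is stable \cite[Theorem~4.5]{BBL}. So $g\mapsto x_{n+1}^n\,g(x_1/x_{n+1},\dots,x_n/x_{n+1})$ identifies the strongly Rayleigh measures with the space in Theorem~\ref{thm:main} for $\cF=\St$, $r=0$, $\kappa=(1,\dots,1,n)$, $d=n$ and $w=\one$. Here $\dim V_{0,\kappa,d}=2^n$. For (ii), take $\cF=\Vol$, $r=0$ and $\kappa=(d,\dots,d)$.
\end{proof}

\subsection{A common convex cone and a positive flow}

From now on $r\ge1$, $V=V_{r,\kappa,d}$ and $\sX=V\cap\cF(\Gamma)$. Choose a linear form $\ell(y)$ that is positive on $\overline K\setminus\{0\}$, and choose $v\in K$ with $\ell(v)=1$. Let $\Lambda\subset V^*$ be the set of functionals
\[
D_{u_1}\cdots D_{u_k}\partial^\alpha\qquad\bigl(\alpha\le\kappa,\ k+|\alpha|=d,\ u_j\in\overline K,\ \ell(u_j)=1\bigr).
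\]
The displayed functional is positive at $\ell^kx^\alpha$. Thus $\Lambda$ is a compact set of nonzero functionals, and it spans $V^*$. The convex cone
\[
\sC=\{f\in V:\lambda(f)\ge0\text{ for all }\lambda\in\Lambda\}
\]
therefore has interior $\{f:\lambda(f)>0\text{ for all }\lambda\in\Lambda\}$.

A polynomial $f=\sum_\alpha f_\alpha(y)x^\alpha$ lies in $\sC$ exactly when each $f_\alpha$ has nonnegative mixed derivatives of top order in directions from $\overline K$. Such an $f_\alpha$ is zero or positive on $K$ \cite[Remark~2.5]{BL}. Hence
\begin{equation}\label{eq:positive}
f>0\text{ on }\Gamma\qquad(f\in\sC\setminus\{0\}).
\end{equation}
The set $\sX$ is a closed cone containing $\ell^d$. It lies in $\sC$, because members of $\cF$ have nonnegative coefficients. Put $D=D_v+\sum_i\partial_i$ and
\[
B_0=\ell D+\sum_iR_iD_v .
\]

\begin{lemma}\label{lem:B0}
Let $u\in K$, and let $\ell'(y)$ be a linear form that is nonnegative on $K$. For $t\ge0$, the operators $e^{t\ell'D_u}$, $e^{t\ell\partial_i}$, $e^{tR_iD_v}$ and $e^{tB_0}$ preserve $\sX$. For $t>0$, we have $e^{tB_0}(\sC\setminus\{0\})\subseteq\intt\sC$.
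\end{lemma}

\begin{proof}
The first operator is a substitution $y\mapsto y+c\,\ell'(y)u$ with $c\ge0$, which maps $K$ into $K$. The second acts on the pullback \eqref{eq:pullback} by $x_i\mapsto x_i+t\sum_j\ell(u_j)s_j$. For the third, note that $f\mapsto f(s_0v+\sum_js_ju_j,x)$ intertwines $R_iD_v$ with $R_i\,\partial/\partial s_0$. Apply Lemma~\ref{lem:preservers}, with the bound $d$ on each $s_j$, and then set $s_0=0$. The Lie--Trotter formula handles $B_0$.

The operators $\ell^jD^j$ and $R_iD_v$ map $\sC$ into itself, by the description of $\sC$ in terms of the $f_\alpha$. Let $f\in\sC\setminus\{0\}$. Since $D\ell=1$, the operator $(\ell D)^d$ equals $\ell^dD^d$ plus a nonnegative combination of the $\ell^jD^j$ with $j<d$. Also $D^df=d!\,f(v,\one)>0$ by \eqref{eq:positive}. Hence, for $\alpha\le\kappa$ with $|\alpha|\le d$,
\[
\Bigl(\prod_i(R_iD_v)^{\alpha_i}\Bigr)(\ell D)^df\in c\,\ell^{d-|\alpha|}x^\alpha+\sC\qquad\text{for some }c>0 .
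\]
For $t>0$, every word in $\ell D$ and the $R_iD_v$ has a positive coefficient in the series for $e^{tB_0}$. So every $\lambda\in\Lambda$ is positive at $e^{tB_0}f$.
\end{proof}

Thus $\sX$, $\sC$, $B_0$ and $\eta_0(f)=f(w)$ satisfy condition (i) of Theorem~\ref{thm:criterion}. It remains to choose $B_1,\dots,B_s$.

\subsection{Stable polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\cF=\St$]
Choose the coordinates $y$ so that the standard basis vectors of $\R^r$ lie in $K$. Then $\sX\subseteq\St$ and $\one\in\Gamma$. Giving each $y_a$ the degree bound $d$, we regard $V$ as $V_{0,\kappa',d}$ with $\kappa'=(d,\dots,d,\kappa)$. Let $B_1,\dots,B_s$ be the operators $E_{ij}$ and $-N_i^2$ for all $r+n$ variables. Condition (iii) holds by Lemma~\ref{lem:lie}.

Let $f\in\sX\cap\intt\sC$ and $g=e^{tB_i}f$, where $i\ge1$ and $t>0$ is small. By Lemma~\ref{lem:preservers}, $g\in\St$, so $g$ is hyperbolic with respect to $\one$. Also $g\in\intt\sC$, so $g>0$ on $\Gamma$ by \eqref{eq:positive}. Hence $\Gamma$ lies in the component of $\{g\ne0\}$ that contains $\one$. By G\aa rding's theorem \cite{Garding}, the polynomial $\zeta\mapsto g(a+\zeta b)$ has only real zeros for every real $a$ and every $b$ in this component. So $g$ is $\Gamma$-stable, and $g\in\sX$ by Lemma~\ref{lem:identify}. This verifies (ii), and Theorem~\ref{thm:criterion} applies.
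\end{proof}

\subsection{Lorentzian and volume polynomials}

Powers of linear forms are subtracted from Lorentzian polynomials in \cite[Section~9]{BL} and in \cite{DS}. For volume polynomials we achieve the same effect by blowing up many points. The estimate involved is the familiar asymptotic one for multipoint Seshadri constants; compare \cite{Kuechle}.

\begin{lemma}\label{lem:subtract}
Let $\cF$ be $\Lor$ or $\Vol$, let $F(s_1,\dots,s_q,x)\in\cF$ have degree $d$, and let $a_1,\dots,a_q>0$. If $F'=F-(\sum_ja_js_j)^d$ has nonnegative coefficients and the same support as $F$, then $F'\in\cF$.
\end{lemma}

\begin{proof}
Both classes contain all linear forms with nonnegative coefficients, so let $d\ge2$.

By \cite[Theorem~2.25]{BH}, a form with nonnegative coefficients is Lorentzian if and only if its support is M-convex and the Hessian of each partial derivative of order $d-2$ has at most one positive eigenvalue. Passing from $F$ to $F'$ keeps the support, and subtracts a positive semidefinite matrix from each such Hessian. This settles the case $\cF=\Lor$.

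Let $\cF=\Vol$. We use only that the coefficient of $s_j^d$ in $F$ exceeds $a_j^d$ for each $j$, which is an open condition. Since $\Vol$ is closed, we may perturb and rescale the divisors and assume that
\[
F=\lambda\Bigl(\sum_js_jH_j+\sum_ix_iH_i'\Bigr)^d,\qquad\lambda H_j^d>a_j^d,
\]
with $\lambda\in\mathbb Q_{>0}$ and very ample divisors $H_j,H_i'$ on a $d$-dimensional projective variety $Y$. For an integer $\rho\ge1$, put $k_j=\lceil(\rho/H_j^d)^{1/d}\rceil$. As $\rho\to\infty$ we have $\lambda\rho/k_j^d\to\lambda H_j^d$. So we can fix $\rho$ and rational numbers $c_j$ with
\[
a_j(\lambda\rho)^{-1/d}<c_j<1/k_j\qquad(1\le j\le q).
\]

For a $\rho$-tuple of distinct smooth points of $Y$, let $\pi$ be the blow-up at these points and $E$ the total exceptional divisor. Fix $j$. By Bertini's theorem, $d$ general members of $|k_jH_j|$ meet transversally in $k_j^dH_j^d\ge\rho$ smooth points. Blow up $\rho$ of them. The strict transforms of the $d$ members belong to $|k_j\pi^*H_j-E|$ and have finite intersection, so this class is nef. The class $\pi^*H_j-cE$ is ample for small $c>0$, and hence for all $0<c<1/k_j$.

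Ampleness is open in families, and the $\rho$-tuples of distinct smooth points form an irreducible variety. So there is a single tuple for which all the classes $\pi^*H_j-c_jE$ are ample. For rational $c_j'\in(0,c_j]$, the classes $\pi^*H_j-c_j'E$ are then ample too, and the $\pi^*H_i'$ are semiample. Since $(-E)^d=-\rho$, we obtain
\[
F-\lambda\rho\Bigl(\sum_jc_j's_j\Bigr)^d=\lambda\Bigl(\sum_js_j(\pi^*H_j-c_j'E)+\sum_ix_i\pi^*H_i'\Bigr)^d\in\Vol .
\]
Now let $c_j'\to a_j(\lambda\rho)^{-1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\cF=\Lor$ and $\cF=\Vol$]
For $g\in V$ and $\lambda\in V^*$, write $g\otimes\lambda$ for the operator $f\mapsto\lambda(f)g$. Let $B_1,\dots,B_s$ consist of:
\begin{itemize}
\item the operators $R_iD_v$;
\item the operators $\ell'D_u$, where $\ell'$ runs over a basis of $(\R^r)^*$ that is nonnegative on $K$, and $u$ runs over a basis of $\R^r$ contained in $K$;
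\item the operators $-\ell^d\otimes\lambda$, where $\lambda$ runs over a basis of $V^*$ contained in $\Lambda$.
\end{itemize}
The first two families satisfy condition (ii) by Lemma~\ref{lem:B0}. Let $B$ belong to the third, and let $f\in\sX\cap\intt\sC$. For small $t>0$ we have $e^{tB}f=f-c\,\ell^d\in\intt\sC$ with $c>0$. A pullback \eqref{eq:pullback} of an element of $\intt\sC$ has a positive coefficient at every monomial $s^\beta x^\alpha$ of degree $d$ with $\alpha\le\kappa$, and has no other terms. So Lemma~\ref{lem:subtract} applies, with $a_j=c^{1/d}\ell(u_j)$, and gives $e^{tB}f\in\sX$.

For (iii), let $W=\{g\in V:g\otimes\lambda\in\fg\text{ for all }\lambda\in V^*\}$. This subspace contains $\ell^d$. It is $\fg$-invariant, since $[Z,g\otimes\lambda]=(Zg)\otimes\lambda-g\otimes(\lambda Z)$. Applying the $R_iD_v$ shows that $W$ contains $\ell^{d-|\alpha|}x^\alpha$ for all $\alpha\le\kappa$ with $|\alpha|\le d$. The operators $\ell'D_u$ span the action of $\mathfrak{gl}_r$, which is irreducible on the forms in $y$ of each degree. Hence $W=V$ and $\fg=\mathfrak{gl}(V)$. Theorem~\ref{thm:criterion} completes the proof.
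\end{proof}

\section{Multiaffine stable polynomials and the exclusion process}\label{sec:ma}

In this section $\kappa=\one$, $1\le d\le n-1$ and $V=V_{0,\one,d}$. We use the following characterization.

\begin{theorem}[{\cite[Theorem~5.6]{Br07}}]\label{thm:rayleigh}
A nonzero real multiaffine polynomial $f$ is stable if and only if $\Delta_{ij}f\ge0$ on $\R^n$ for all $i\ne j$.
\end{theorem}

If $g=a+bx_i+cx_j+ex_ix_j$, where $a,b,c,e$ do not involve $x_i$ or $x_j$, then
\begin{equation}\label{eq:abce}
\Delta_{ij}g=bc-ae,\qquad E_{ij}g=cx_i .
\end{equation}
On $V$ we have $L=\sum_{i\ne j}E_{ij}-d(n-d)\Id$ and $(Lf)(\one)=0$. So $e^{tL}$ preserves $\mathcal M_{n,d}$ for $t\ge0$, by Lemma~\ref{lem:preservers}. This was first proved in \cite{BBL}.

\subsection{Strict Rayleigh inequalities}

Fix $f\in\mathcal M_{n,d}$ and $t>0$, and put $F=e^{tL}f$. All coefficients of $F$ are positive, as in the proof of Theorem~\ref{thm:invariant}. For a partition $[n]=I\sqcup J\sqcup R$, the \emph{minor} $\partial^JF|_{x_I=0}$ is a polynomial in the variables indexed by $R$. Call it \emph{proper} if $1\le d-|J|\le|R|-1$. Recall that minors of stable polynomials are stable or zero \cite[Proposition~3.1]{BBL}.

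\begin{lemma}\label{lem:torus}
Let $g$ be a proper minor of $F$ with variables indexed by $R$. Then $\Delta_{ij}g(z)>0$ for all distinct $i,j\in R$ and all $z\in(\R\setminus\{0\})^R$.
\end{lemma}

\begin{proof}
We use induction on $|R|$. We know that $\Delta_{ij}g(z)\ge0$. Suppose that equality holds, and write $g$ as in \eqref{eq:abce}. For $0\le\tau\le t$, the polynomial
\[
e^{\tau(L-E_{ij})}e^{(t-\tau)L}f=F-\tau E_{ij}F+O(\tau^2)
\]
is stable, by Lemma~\ref{lem:preservers} and the Lie--Trotter formula. Its minor corresponding to $g$ is $g_\tau=g-\tau cx_i+O(\tau^2)$. Therefore
\[
0\le\Delta_{ij}g_\tau(z)=-\tau\,c(z)^2+O(\tau^2),
\]
and $c(z)=0$. Interchanging $i$ and $j$ gives $b(z)=0$. It follows that $a(z)e(z)=0$.

If $\deg g$ is $1$ or $|R|-1$, then $b$ is a positive multiple of a monomial, and $b(z)=0$ is impossible. Otherwise $a+bx_i$ and $c+ex_i$ are proper minors of $F$ in fewer variables. For $k\in R\setminus\{i,j\}$ we have
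\[
\Delta_{ik}(a+bx_i)=b\,\partial_ka-a\,\partial_kb,\qquad
\Delta_{ik}(c+ex_i)=e\,\partial_kc-c\,\partial_ke .
\]
One of these vanishes at $z$, contrary to the induction hypothesis.
\end{proof}

\begin{lemma}\label{lem:uniform}
There is $\varepsilon>0$ such that $\Delta_{ij}F\ge\varepsilon\sigma_{ij}$ on $\R^n$ for all $i\ne j$.
\end{lemma}

\begin{proof}
For $d=1$, both $\Delta_{ij}F$ and $\sigma_{ij}$ are positive constants. Let $d\ge2$, and suppose that the claim fails for $i,j$. Then $\Delta_{ij}F/\sigma_{ij}\to0$ along a sequence of points $z\in(\R\setminus\{0\})^{[n]\setminus\{i,j\}}$. The ratio is homogeneous of degree zero, so we may assume that the $(d-1)$th largest of the $|z_k|$ is always $1$. Pass to a subsequence along which the coordinates in a set $J$ tend to infinity in modulus, those in a set $I$ tend to zero, and those in the remaining set $R_0$ have finite nonzero limits.

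Then $|J|\le d-2$ and $|J|+|R_0|\ge d-1$. So $g=\partial^JF|_{x_I=0}$ is a proper minor, with variables indexed by $R_0\cup\{i,j\}$. By \eqref{eq:abce} and multiaffinity, $\Delta_{ij}F(z)/(z^J)^2$ converges to the value of $\Delta_{ij}g$ at the limiting coordinates. This value is positive by Lemma~\ref{lem:torus}. But $\sigma_{ij}(z)/(z^J)^2$ stays bounded, a contradiction.
\end{proof}

\subsection{The equivariant homeomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:ma}]
Let $\mathcal U$ be the set of $f\in V$ with $f(\one)=1$ that satisfy the inequalities in (i) for some $\varepsilon>0$. By Theorem~\ref{thm:rayleigh} and Lemma~\ref{lem:identify}, $\mathcal U\subseteq\mathcal M_{n,d}$.

Every monomial of $\Delta_{ij}f$ has the form $x^Ix^J$, where $I,J\subseteq[n]\setminus\{i,j\}$ have size $d-1$. This is clear for $bc$ in \eqref{eq:abce}. For $ae$ the sizes are $d$ and $d-2$, and we move an element of $I\setminus J$ from $I$ to $J$. Since $|x^Ix^J|\le\sigma_{ij}$, the set $\mathcal U$ is open. By Lemma~\ref{lem:uniform},
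\[
e^{tL}\mathcal M_{n,d}\subseteq\mathcal U\subseteq\intt\mathcal M_{n,d}\qquad(t>0).
\]
If $f$ is an interior point, then $e^{-tL}f\in\mathcal M_{n,d}$ for small $t>0$, so $f\in\mathcal U$. This proves (i) and (ii).

For (iii) we make the construction of \cite{GKL} explicit. The operator $-L$ is the Laplacian of the Johnson graph. It is symmetric, its eigenvalues are the integers $k(n+1-k)$ with $0\le k\le\min(d,n-d)$, and its kernel is spanned by $f_*=e_d(x)/\binom nd$. Let $V'=\{g\in V:g(\one)=0\}$. For $\lambda>0$, the operator $\delta_\lambda=e^{-(\log\lambda)L}$ acts on the eigenspaces of $L$ in $V'$ by positive integer powers of $\lambda$. It commutes with $S_n$.

The set $X=\mathcal M_{n,d}-f_*\subset V'$ is compact, semialgebraic and $S_n$-invariant. By (ii), $\delta_\lambda X\subseteq\intt X$ for $\lambda<1$, and so $0\in\intt X$. The closed unit ball $B$ of $V'$ has the same properties. Put
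\[
\mu(g)=\inf\{\lambda>0:g\in\delta_\lambda X\},\qquad\nu(g)=\inf\{\lambda>0:g\in\delta_\lambda B\}.
\]
We have $\{\mu<\lambda\}=\delta_\lambda(\intt X)$ and $\{\mu\le\lambda\}=\delta_\lambda X$. So $\mu$ is continuous, semialgebraic, $S_n$-invariant and positive away from $0$, and $\mu(\delta_\lambda g)=\lambda\mu(g)$. The same holds for $\nu$. In particular, $\mu/\nu$ and $\nu/\mu$ are bounded on $V'\setminus\{0\}$.

Define $h(0)=0$ and $h(g)=\delta_{\mu(g)/\nu(g)}\,g$ for $g\ne0$. This map is continuous, semialgebraic and equivariant, and interchanging $\mu$ and $\nu$ gives its inverse. Since $\nu(h(g))=\mu(g)$, it carries $X$ onto $B$. Finally, the fixed points of a subgroup of $S_n$ in $B$ form the unit ball of a linear subspace.
\end{proof}

Polarization identifies $V_{0,\kappa,d}$ with the multiaffine polynomials fixed by $S_{\kappa_1}\times\dots\times S_{\kappa_n}$. So Theorem~\ref{thm:ma} gives a second proof that the space in Theorem~\ref{thm:main} is a ball for $\cF=\St$ and $r=0$, now with a semialgebraic homeomorphism.

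\appendix
\section{The Lie algebra of the exchange operators}\label{app:lie}

We prove Lemma~\ref{lem:lie}. Let $\fg$ be the Lie algebra generated by the $E_{ij}$ and the $N_i^2$. We claim that $E_{ij}\varphi\in\fg$ for all $i\ne j$ and every polynomial $\varphi$ in $N_1,\dots,N_n$. We use induction on the number of indices other than $i$ and $j$ that occur in $\varphi$.

We have
\[
[N_i^2,E_{ij}\varphi]=E_{ij}\varphi\,(2N_i+1),\qquad[N_j^2,E_{ij}\varphi]=E_{ij}\varphi\,(1-2N_j).
\]
So the space of $\varphi$ with $E_{ij}\varphi\in\fg$ is closed under multiplication by $N_i$ and $N_j$. It contains $1$, and this starts the induction.

For the inductive step it now suffices to treat $\varphi=\psi\,\omega(N_k)$, where $k\ne i,j$, the monomial $\psi$ involves none of $N_i,N_j,N_k$, and $\omega$ is a polynomial in one variable. By induction, $\fg$ contains $E_{ij}\psi$, and it contains $E_{ik}\psi\,\theta(N_k)$ for every polynomial $\theta$. Put $\beta(c)=c(\kappa_k+1-c)\theta(c)$. Evaluating on $x_k^c$ gives $[\partial_k\theta(N_k),R_k]=\beta(N_k+1)-\beta(N_k)$. Operators in different variables commute, so
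\[
[E_{ik}\psi\,\theta(N_k),E_{kj}]=E_{ij}\psi\,\bigl(\beta(N_k+1)-\beta(N_k)\bigr)\in\fg .
\]
The function $\beta$ vanishes at $0$ and $\kappa_k+1$, and its values at $1,\dots,\kappa_k$ are arbitrary. Hence $\beta(c+1)-\beta(c)$ runs over all functions on $\{0,\dots,\kappa_k\}$ with sum zero. Together with the constants, these span all functions on the spectrum of $N_k$. This proves the claim.

Now choose $\varphi$ to be $1$ at one exponent $\alpha$ and $0$ at all the others. By \eqref{eq:Eij}, $\fg$ contains the matrix unit sending $x^\alpha$ to $x^\alpha x_i/x_j$ whenever both monomials lie in $V_{0,\kappa,d}$. These moves connect any two monomials. Taking brackets along shortest paths yields every off-diagonal matrix unit, and these generate $\mathfrak{sl}(V_{0,\kappa,d})$. \qed

\end{document}
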